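# Elastic waves never decouple, but one mode determines a polyhedron with Lipschitz stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xiao gave curvature conditions under which the elastic boundary conditions of the third and fourth kind split into pressure and shear conditions. They deduced a stability estimate with modulus $\exp(-\alpha\sqrt{\log|\log\varepsilon|})$ for polyhedral obstacles. We show that the scattering problem itself decouples for no bounded Lipschitz obstacle. We then prove that a single nonzero pressure or shear far field, including a mode-converted one, determines a polyhedron and its boundary type. For nondegenerate polyhedra, finitely many values of this far field give Lipschitz stability. On the whole class of Liu and Xiao we obtain the modulus $|\log\varepsilon|^{-\kappa}$.

## 1. Introduction

### Setting

Fix $\omega>0$, $\mu>0$ and $3\lambda+2\mu>0$. An *obstacle* is a nonempty bounded Lipschitz open set $D\subset\mathbb R^3$ with connected exterior $\Omega$, together with a type $\sigma$:

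- third kind ($\sigma=1$): $\nu\cdot U=0$ and $\nu\wedge TU=0$;
- fourth kind ($\sigma=-1$): $\nu\wedge U=0$ and $\nu\cdot TU=0$.

Here $\nu$ is the outward normal of $D$ and $T$ is the traction. The first condition in each pair is the *essential* one. Let $\mathcal V$ be the space of fields in $H^1(\Omega)^3$ with bounded support that satisfy it. With $\nabla^s$ the symmetric gradient, put
$$a(U,V)=\int_\Omega\big(2\mu\,\nabla^sU:\nabla^sV+\lambda\operatorname{div}U\operatorname{div}V-\omega^2U\cdot V\big).$$

Let $U^{in}$ be an entire solution of the Navier equation. The total field $U\in H^1_{loc}(\overline\Omega)^3$ satisfies the essential condition and $a(U,\cdot)=0$ on $\mathcal V$, and $U-U^{in}$ is radiating. This problem is well posed by Korn's inequality, the Fredholm alternative and Rellich's lemma [EY, K]. The same holds when the right side is a bounded functional supported in a ball.

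The *modes* of $U$ are $U_p=-k_p^{-2}\nabla\operatorname{div}U$ and $U_s=k_s^{-2}\operatorname{curl}\operatorname{curl}U$. They solve Helmholtz equations with wave numbers $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$. Their scattered parts have far fields $U_p^\infty$ and $U_s^\infty$. A *plane wave* is
$$U^{in}=\alpha_p\,d\,e^{ik_pd\cdot x}+\alpha_s\,d^\perp e^{ik_sd\cdot x},\qquad d,\,d^\perp\text{ orthonormal}.$$

A *polyhedron* is an obstacle whose boundary lies in finitely many planes. We use two classes of polyhedra.

- $\mathcal P$ is the class of [LX]. Its members lie in $B_{R_0}$ and are Lipschitz with constants $(r,L)$. Their boundaries are finite unions of closures of nonoverlapping planar cells, each Lipschitz with constants $(h,L)$.
- $\mathcal Q$ consists of those members of $\mathcal P$ whose boundary has a simplicial triangulation with the following properties, for a fixed $h_0>0$:
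  1. Each triangle contains a disc of radius $h_0$.
  2. The normals of two triangles with a common side are equal or differ by at least $h_0$. In the second case the side is a *crease*.
  3. Each node is an endpoint of at least three creases.

Every polyhedron belongs to $\mathcal Q$ for suitable constants. No convexity, connectedness or combinatorial type is prescribed.

### Previous results

Liu and Xiao [LX, Theorems 2.1, 2.3] proved that the boundary conditions split on minimal pieces (fourth kind) and on flat pieces (third kind). They excluded splitting when the mean, respectively Gaussian, curvature is nonzero almost everywhere, under an additional genericity hypothesis on the solution [LX, Theorems 2.2, 2.4].

For polyhedra they identified $-\operatorname{div}U$ and $\operatorname{curl}U$ with acoustic and electromagnetic scattering solutions [LX, Theorem 4.1]. From this they derived uniqueness from $U_\tau^\infty$ for one plane wave with $\alpha_\tau\neq0$. For $\alpha_p\ne0$ and known type, they derived stability in $\mathcal P$ with modulus
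$$\exp\big(-\alpha\sqrt{\log|\log\varepsilon|}\big).\tag{1}$$

Uniqueness for elastic polyhedra goes back to Elschner and Yamamoto [EY], and Rondi [R2] gives a general framework. The stability theorems for sound-soft [R1], sound-hard [LPRX] and electromagnetic [LRX] polyhedral scatterers are of logarithmic type. For scalar sound-soft obstacles, [R1] also gives an estimate essentially of Hölder type. For general rigid elastic obstacles there is a local log-log estimate [RSS]. I know of no improvement of (1) for the present problem.

### New results

**Theorem 1 (no obstacle decouples).** Let $D$ be any obstacle of either type, and let $\omega>0$ be arbitrary.

(a) For almost every plane pressure wave, $U_s^\infty\not\equiv0$. For almost every plane shear wave, $U_p^\infty\not\equiv0$. The exceptional $d$, respectively $(d,d^\perp)$, form a proper real-analytic subset.

(b) Suppose $\partial D$ is $C^{2,1}$ near one point at which the mean curvature (fourth kind) or Gaussian curvature (third kind) is nonzero. Then $U_s^\infty\not\equiv0$ for every plane pressure wave.

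Every closed $C^{2,1}$ surface has a point as in (b). So for smooth obstacles and pressure incidence, both hypotheses of [LX, Theorems 2.2, 2.4] can be dropped.

Part (a) also corrects [LX]. The splitting on open faces is valid. However, the identification with the *finite-energy* acoustic and electromagnetic solutions would exclude mode conversion, so it is false for polyhedra. The obstruction is at the edges, as in the Maxwell–Lamé discrepancy studied by Costabel and Dauge [CD]. The proof of (1) in [LX] uses this identification. Our proofs do not.

Now fix any entire incident field and one mode $\tau\in\{p,s\}$. With $d_H$ the Hausdorff distance, write
$$F(D)=U_\tau^\infty,\qquad \mathbf d(D,D')=d_H(D,D')+|\sigma-\sigma'|.$$

**Theorem 2 (uniqueness).** If $D,D'$ are polyhedra and $F(D)=F(D')\not\equiv0$, then $D=D'$ and $\sigma=\sigma'$.

By Theorem 1, every polyhedron is therefore determined by the converted far field alone, for almost every pure plane wave.

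**Theorem 3 (Lipschitz stability from finitely many values).** Let $b>0$, and let $\theta_1,\theta_2,\dots$ be dense in a nonempty open subset of $\mathbb S^2$. There are $m$ and $C$ such that
$$\mathbf d(D,D')\le C\max_{j\le m}|F(D)(\theta_j)-F(D')(\theta_j)|$$
for all $D,D'\in\mathcal Q$ with $\|F(D)\|_{L^2}\ge b$.

**Theorem 4 (the whole class).** Let $b>0$. There are $C,\kappa>0$ such that, if $D,D'\in\mathcal P$, $\|F(D)\|_{L^2}\ge b$ and $\|F(D)-F(D')\|_{L^2}\le\varepsilon<\frac12$, then
$$\mathbf d(D,D')\le C|\log\varepsilon|^{-\kappa}.$$

For a plane wave with $\alpha_\tau\ne0$, the bound $\|F(D)\|_{L^2}\ge b$ holds on all of $\mathcal P$ for some $b>0$ (Section 4). Thus Theorem 4 improves (1) under weaker hypotheses, and Theorem 3 gives the optimal rate on $\mathcal Q$.

The constants depend on all the fixed data and are obtained by compactness, so they are not explicit. I do not know whether the rate in Theorem 4 is optimal on $\mathcal P$.

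## 2. Proof of Theorem 1

Put $n=-\nu$ and define the symmetric form
$$N(U,V)=\int_\Omega\big(\partial_iU_j\,\partial_jV_i-\operatorname{div}U\operatorname{div}V\big).$$
If $U,V\in H^1_{loc}(\overline\Omega)^3$ satisfy the essential condition and $\eta\in C_c^\infty(\mathbb R^3)$, then
$$N(\eta U,V)=N(U,\eta V).\tag{2}$$
Indeed, the difference is the integral of $\operatorname{div}[(V\cdot\nabla\eta)U-(U\cdot\nabla\eta)V]$. The boundary flux vanishes when both fields are tangential or both are normal.

### Part (a)

The far fields are real-analytic in $d$, respectively $(d,d^\perp)$, and these parameters range over connected manifolds. It therefore suffices to exclude the possibility that no pressure wave converts, or that no shear wave converts.

**Step 1: sources.** For $G\in C_c^\infty(\Omega)^3$, let $Z^G$ be the radiating solution of $a(Z^G,V)=\int G\cdot V$. Betti's formula gives the reciprocity relations
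$$\int G'\cdot Z^G=\int G\cdot Z^{G'},\qquad \int G\cdot U=c_\tau\,\xi\cdot(Z^G)^\infty_\tau(-d).$$
Here $U$ is the total field of the pure plane wave $\xi e^{ik_\tau d\cdot x}$, and $c_\tau\neq0$.

Let $f\in C_c^\infty(\Omega)$. If no shear wave converts, all their total fields are divergence free, so $(Z^{\nabla f})_s^\infty=0$. Since $\operatorname{curl}Z^{\nabla f}$ solves a homogeneous Helmholtz equation throughout $\Omega$, it vanishes.

If no pressure wave converts, the same argument gives $\operatorname{div}Z^{\operatorname{curl}G}=0$. The first reciprocity relation then gives $\operatorname{curl}Z^{\nabla f}=0$ again.

By density, in either case, for every $f\in L^2(\Omega)$ of bounded support the radiating solution of
$$a(Z,V)=-\int f\operatorname{div}V\qquad(V\in\mathcal V)$$
is curl free. The Navier equation then says that $Z=\nabla q$, where
$$q=-\omega^{-2}\big((\lambda+2\mu)\operatorname{div}Z+f\big).$$
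Thus $q\in H^2_{loc}(\overline\Omega)$ is radiating and $(\lambda+2\mu)\Delta q+\omega^2q=-f$. Substituting in the weak equation gives
$$2\mu N(\nabla q,V)=\omega^2\int_{\partial D}q\,V\cdot n\qquad(V\in\mathcal V).\tag{3}$$

**Step 2: identification of $q$.** Let $\mathcal D$ consist of the $\psi\in H^1(\Omega)$ of bounded support with $\Delta\psi\in L^2$ that satisfy the homogeneous Neumann condition (third kind) or Dirichlet condition (fourth kind). We claim that
$$\nabla\psi\in\mathcal V\quad\text{and}\quad N(\nabla\psi,\cdot)=0\text{ on }\mathcal V\qquad(\psi\in\mathcal D).\tag{4}$$

Take $f=-(\lambda+2\mu)\Delta\psi-\omega^2\psi$. For the third kind, $\partial_nq=0$. Uniqueness for the exterior Neumann problem gives $q=\psi$, and (3) gives (4).

For the fourth kind, $q$ equals a constant $c_j(\psi)$ on each component $\Sigma_1,\dots,\Sigma_l$ of $\partial D$. These constants are linear in $\psi$. If they all vanish, then $q=\psi$ and (4) holds for $\psi$. We show that they always vanish.

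Let $\varphi$ be harmonic in $\Omega$, zero on $\partial D$, and tend to $1$ at infinity. Fix $j$. Choose $l+1$ cutoffs $\eta_i$ with disjoint supports, each equal to $1$ near some point of $\Sigma_j$. A nontrivial combination $\psi_0=\sum t_i\eta_i\varphi$ has all $l$ constants zero, so it satisfies (4). Also $\partial_n\psi_0\not\equiv0$ on $\Sigma_j$, since otherwise $\varphi$ would have zero Cauchy data on a boundary patch.

For any $\psi\in\mathcal D$ and any smooth $\eta$ supported near $\Sigma_j$, (2) and (3) now give
$$\omega^2c_j(\psi)\int_{\Sigma_j}\eta\,\partial_n\psi_0=2\mu N(\nabla q,\eta\nabla\psi_0)=2\mu N(\eta\nabla q,\nabla\psi_0)=0.$$
Hence $c_j(\psi)=0$, which proves (4).

**Step 3: contradiction.** For the fourth kind keep $\varphi$ as above. For the third kind let $\varphi=x_1+O(|x|^{-1})$ be harmonic with zero Neumann data. In both cases $\nabla\varphi=O(1)$ and $\nabla^2\varphi=O(|x|^{-3})$ at infinity.

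Apply (4) to $\psi=\chi\varphi$, where $\chi$ is a cutoff equal to $1$ near a large ball $\overline{B_\rho}$. Outside this ball use
$$|\nabla^2\psi|^2-(\Delta\psi)^2=\operatorname{div}(\nabla^2\psi\,\nabla\psi-\Delta\psi\,\nabla\psi).$$
The identity $N(\nabla\psi,\nabla\psi)=0$ becomes
$$\int_{\Omega\cap B_\rho}|\nabla^2\varphi|^2=\int_{|x|=\rho}\hat x\cdot\nabla^2\varphi\,\nabla\varphi=O(\rho^{-1}).$$
So $\varphi$ is affine. For the fourth kind this gives $\varphi\equiv1$, contradicting its zero trace. For the third kind it gives $\nu_1=0$ almost everywhere, contradicting $|D|=\int_{\partial D}x_1\nu_1$. ∎

### Part (b)

Suppose $U_s^\infty=0$. Then $U=\nabla q$ with $q=Ae^{ik_pd\cdot x}+o(1)$ at infinity and $A\ne0$. Identity (3) holds as before, with $f=0$.

For admissible $V\in C^{1,1}$ supported near the given point,
$$N(U,V)=\int_{\partial D}n\cdot\big((U\cdot\nabla)V-U\operatorname{div}V\big).$$

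For the third kind the integrand is $-V\cdot(U\cdot\nabla)n$. The shape operator is invertible, so (3) gives $\nabla q=0$ on a boundary patch.

For the fourth kind the integrand is $-(\operatorname{div}_{\partial D}n)(U\cdot n)(V\cdot n)$. Thus $-2\mu(\operatorname{div}_{\partial D}n)\,\partial_nq=\omega^2q$ on a patch, and $q$ is constant there.

In both cases, after multiplying $q$ by a constant of modulus one, its Cauchy data on the patch are real. Unique continuation gives $\operatorname{Im}q\equiv0$. This contradicts the behaviour of $q$ at infinity. ∎

## 3. Symmetries and uniqueness

The use of reflections follows [AR, EY, R2]. The arguments here need no property of the incident field and no regularity of the modes at edges.

For a Euclidean motion $gx=Qx+v$, with $Q\in O(3)$, put $g_*u(x)=Qu(g^{-1}x)$. This action commutes with the Navier operator and with taking modes. For a Killing field $X$, put $\mathcal L_Xu=-\frac{d}{dt}(e^{tX})_*u\,|_{t=0}$.

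A *flat ball* is a ball centred on $\partial D$ that meets $D$ in a half-ball. Let $S$ be the reflection in the dividing plane. Then $U$ extends to a solution in the whole ball, with
$$U=\sigma S_*U\tag{5}$$
(see [EY]). Indeed, the essential condition makes the extension $H^1$, and $V+\sigma S_*V$ is admissible for every test field $V$. Both modes inherit (5).

In this section $D$ is a polyhedron, $u=U_\tau$, and $F=F(D)\not\equiv0$. Let $\Gamma$ be the group of motions $g$ such that $g_*u=\pm u$ outside some ball.

**Lemma 5.** The group $\Gamma$ has a fixed point $o$.

*Proof.* An entire radiating solution is zero, so each $g\in\Gamma$ preserves the scattered part of $u$ up to sign. Hence
$$e^{-ik_\tau\theta\cdot v}QF(Q^{-1}\theta)=\pm F(\theta).$$
Tangential differentiation gives $|v-(v\cdot\theta)\theta|\,|F(\theta)|\le C$, with $C$ independent of $g$. Since $F$ is nonzero in two independent directions, $v$ is bounded. So the orbit of $0$ is bounded, and the centre of the smallest closed ball containing it is fixed. ∎

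**Lemma 6.** If $X\ne0$ is a Killing field, then $\mathcal L_Xu\not\equiv0$. Consequently, let $B$ be a ball in $\Omega$ or a flat ball, and suppose $u_n\to u$ in $C^2_{loc}(B)$ and $g_n\to\mathrm{id}$. Then for each ball $B'\Subset B$ there is $c>0$ such that, for large $n$,
$$\sup_{B'}|g_{n*}u_n-u_n|\ge c\,|g_n-\mathrm{id}|.\tag{6}$$

*Proof.* Suppose that $\mathfrak g=\{X:\mathcal L_Xu=0\}$ is nonzero. Its flows lie in $\Gamma$. So its common zero set $Z$ is an affine subspace containing $o$, of dimension at most one.

By (5) and analyticity, every face reflection $S$ maps $\mathfrak g$ to itself. Hence $SZ=Z$, and $S$ commutes with the orthogonal projection $P$ onto $Z$. The field $Y(x)=x-Px$ is therefore tangent to every face. The divergence theorem gives $(3-\dim Z)|D|=0$, which is absurd.

If (6) fails, write $g_n=e^{t_nX_n}$ with $|X_n|=1$ and $X_n\to X$ along a subsequence. Dividing by $t_n$ and passing to the limit gives $\mathcal L_Xu=0$ on $B'$, hence on $\Omega$. ∎

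Call $y\in\Omega$ a *mirror point* if $R_*u=\pm u$ near $y$ for the reflection $R$ in some plane through $y$. The identity then holds on $B(y,\operatorname{dist}(y,D))$.

The set $M$ of mirror points is locally a finite union of planes. Otherwise there would be distinct convergent reflections $R_j$, all symmetries with the same sign on a fixed ball, and $R_jR_{j+1}$ would violate (6). We call the components of $\Omega\setminus M$ *chambers*.

**Lemma 7.**

(a) Let $u'$ be the $\tau$-mode of a total field for a polyhedron $D'$, with any incident field. Let $\mathcal C$ be a chamber of $u$. If $u=u'$ on a nonempty open subset of $\mathcal C\cap\Omega'$, then $\mathcal C\subset\Omega'$ and $u=u'$ on $\mathcal C$.

(b) Every chamber is unbounded.

*Proof.* (a) Let $E$ be a component of $\mathcal C\cap\Omega'$ on which $u=u'$. Let $\Sigma'$ be the union of the closed edges of $D'$. A point of $\partial E$ in $\mathcal C\setminus\Sigma'$ would be the centre of a flat ball of $D'$. By (5) it would be a mirror point of $u$, which is impossible in a chamber.

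Since $\mathcal C\setminus\Sigma'$ is connected, it equals $E$. Thus the open set $\mathcal C$ misses $D'$, and hence misses $\overline{D'}$.

(b) Let $\mathcal C_1,\mathcal C_2$ be adjacent across a piece of a mirror plane, with reflection $R$. Part (a), applied to $RD$, gives $u=\pm R_*u$ on $\mathcal C_2$. So $\mathcal C_2$ contains no mirror point of $R_*u$, and $\mathcal C_2\subset R\mathcal C_1$. By symmetry, equality holds. Since $\Omega$ is connected and $M$ is locally finite, all chambers are congruent.

Take a closed ball $K$ centred at $o$ and containing $\overline D$. Let $y\notin K$ be a mirror point with plane $\Pi$. The symmetry continues along the connected unbounded set $\Pi\setminus K$. Hence $\Pi\setminus K\subset M$, the reflection belongs to $\Gamma$, and $o\in\Pi$.

Outside $K$, each ray from $o$ therefore either lies in $M$ or misses $M$. Some ray misses $M$, so one chamber is unbounded. By congruence all are. ∎

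**Proof of Theorem 2.** By Rellich's lemma, $u=u'$ near infinity. By Lemma 7, every chamber of $u$ lies in $\Omega'$, so $\overline\Omega\subset\overline{\Omega'}$. Exchanging roles gives $D=D'$. If $\sigma\ne\sigma'$, then (5) holds with both signs in a flat ball. This forces $u\equiv0$, contrary to $F\not\equiv0$. ∎

**Corollary 8.** If $g_*u=\pm u$ on a nonempty open subset of $\Omega\cap g\Omega$, then $g\in\Gamma$, $gD=D$, and the identity holds on $\Omega$. The group $\Gamma$ is finite.

*Proof.* By Lemma 7 the identity holds on an unbounded chamber, so $g\in\Gamma$. The proof of Theorem 2, applied to $u$ and $\pm g_*u$, gives $gD=D$. Finally, $\Gamma$ permutes the vertices of $D$, which affinely span $\mathbb R^3$. ∎

## 4. Compactness

We use the following elementary properties of $\mathcal P$. The constants are uniform in the class.

**(P1)** The boundary lies in at most $N_0$ planes. Indeed, its area is bounded above and the area of each cell is bounded below. By Arzelà–Ascoli, every sequence has a subsequence of constant type converging to a polyhedron, in the sense of uniform convergence of the local Lipschitz graphs.

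**(P2)** If $z$ lies in a closed cell and $s\le h$, the cell contains a disc of radius $cs$ inside $B(z,s)$.

**(P3)** For $z\in\partial D$ and small $s$, the ball $B(z,s)$ contains a flat ball of radius $cs$. To see this, choose a point of the disc in (P2) at distance comparable to $s$ from the at most $N_0^2$ intersection lines of the planes.

**Lemma 9.** Let $D_n\in\mathcal P$ converge to $D$ as in (P1). Then the $U_n$ are uniformly bounded in $L^2$ on bounded parts of $\Omega_n$. Moreover $U_n\to U$ in $C^\infty_{loc}(\Omega)$, and $F(D_n)\to F(D)$ uniformly. If each $\partial D_n$ is planar in a fixed ball centred on $\partial D$, the reflected extensions converge smoothly in smaller concentric balls.

*Proof.* Put $m_n=1+\|U_n\|_{L^2(\Omega_n\cap B_{4R_0})}$. Test the equation with $\chi^2\overline{U_n}$, where $\chi$ is a cutoff. Korn and extension constants depend only on the Lipschitz character [N]. So $U_n/m_n$ has extensions bounded in $H^1(B_{3R_0})$. Betti's representation on $\partial B_{2R_0}$ controls the field further out, and also its far field.

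A subsequence therefore converges weakly in $H^1_{loc}$, strongly in $L^2_{loc}$, and smoothly inside $\Omega$, to a solution $W$. The field $W-tU^{in}$ is radiating, where $t=\lim1/m_n$.

We may assume that each intersection line of the planes of $D_n$ converges or leaves every bounded set. Near a point of $\partial D$ off the limit lines, $\partial D_n$ is planar for large $n$. The reflected extensions are bounded in $L^2$ there, so they converge smoothly and (5) passes to the limit. Thus $W$ satisfies both boundary conditions off the limit lines, and $a(W,V)=0$ for all $V\in\mathcal V$ vanishing near them.

Such $V$ are dense in $\mathcal V$. First replace $V$ by $V\min(1,A/|V|)$ with $A$ large, and then multiply by logarithmic cutoffs around the lines. Both operations preserve the essential condition.

Hence $W=tU$. If $t=0$, then $W=0$ although $\|W\|_{L^2(\Omega\cap B_{4R_0})}=1$. So $m_n$ is bounded, and all the assertions follow. ∎

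Now take a plane wave with $\alpha_\tau\neq0$. If $F(D)=0$ for a polyhedron $D$, then $u$ is a nonzero plane wave, and (5) forces $\nu\cdot d=0$ on every face. This contradicts $|D|=\int_{\partial D}(x\cdot d)(\nu\cdot d)$. By (P1) and Lemma 9, $\inf_{\mathcal P}\|F(D)\|_{L^2}>0$, as claimed in Section 1.

## 5. Proof of Theorem 3

The general scheme of combining uniqueness, injectivity of a linearization and compactness is known [B, AS]. For polyhedral conductivity inclusions, see [ABFV]. Here the linearization is controlled by Lemma 6.

Suppose the theorem fails. Then there are $D_n,D_n'\in\mathcal Q$ with $\|F(D_n)\|_{L^2}\ge b$ and
$$\max_{j\le n}|F(D_n)(\theta_j)-F(D_n')(\theta_j)|<\tfrac1n\,\mathbf d(D_n,D'_n).\tag{7}$$
Pass to convergent subsequences. By Lemma 9 and analyticity, the limits have the same nonzero far field. By Theorem 2 both limits equal one polyhedron $D$, and all the types equal one $\sigma$.

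**Step 1: a common parametrization.** The number of triangles is bounded. So we may assume that the triangulations of $\partial D_n$ have a fixed combinatorial type and convergent nodes. Their hat functions are uniformly Lipschitz in the Euclidean metric, by property 1 and the uniform Lipschitz character. The simplicial parametrizations are thus uniformly bi-Lipschitz, and they converge to a triangulation $\mathcal T$ of $\partial D$.

By property 2, creases converge to creases and the other sides to non-creases. By property 3, the nodes of $\mathcal T$ are exactly the vertices of $D$.

The same applies to $D_n'$. Its limit triangulation has the same nodes and creases as $\mathcal T$, and can differ only by diagonals inside planar faces. A triangulation of a planar polygon persists under small coplanar displacements of its vertices. We may therefore use $\mathcal T$ for both sequences.

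Let $p_n,p_n'\to p$ be the corresponding vertices, and put $\eta_n=\max_p|p_n-p'_n|$. By (7), $\eta_n>0$. Extend the hat functions of $\mathcal T$ to Lipschitz functions $\phi_p$ supported in $B_{2R_0}$, and set
$$\Psi_n=\mathrm{id}+\sum_p(p_n-p)\phi_p.$$
Define $\Psi_n'$ likewise. For large $n$ these are bi-Lipschitz maps of $\mathbb R^3$ taking $\Omega$ onto $\Omega_n$ and $\Omega_n'$. We have $\|\Psi_n-\Psi_n'\|_{W^{1,\infty}}\le C\eta_n$, and hence
$$\mathbf d(D_n,D'_n)\le C\eta_n.\tag{8}$$

At each vertex the face normals span $\mathbb R^3$. Otherwise $D$ would locally be a wedge or a half-space, with at most two creases at that point. Each vertex is therefore a smooth function of three face planes. So, along a subsequence, there is one triangle $t_0$ whose corresponding reflections for $D_n$ and $D_n'$ satisfy
$$|S_nS'_n-\mathrm{id}|\ge c\,\eta_n.\tag{9}$$

**Step 2: transporting the essential condition.** For each side $\ell$ of $\mathcal T$, choose matrices $B_{n,\ell}\to I$ sending the normals of the two adjacent triangles to the corresponding normals of $D_n$. If the two normals differ, they are independent, and we also match their cross products. If they both equal $\nu$, the new normals both equal some $\nu_n$, and we take $I+(\nu_n-\nu)\nu^{\mathsf T}$. The same construction for $D_n'$ gives $|B_{n,\ell}-B'_{n,\ell}|\le C\eta_n$.

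Let $d_\ell(x)$ be the distance from $x$ to the union of the closed triangles that do not have $\ell$ as a side. Let $\varrho(x)$ be the distance to the set of nodes. The sum $\sum_\ell d_\ell$ is positive off the nodes and homogeneous of degree one near each node. Hence $\sum_\ell d_\ell\ge c\varrho$ on $B_{2R_0}$. The functions $\chi_\ell=d_\ell/\sum_{\ell'}d_{\ell'}$ thus form a partition of unity with $|\nabla\chi_\ell|\le C/\varrho$.

Take $\chi\in C_c^\infty(B_{2R_0})$ equal to $1$ near $\overline D$, and put
$$B_n=I+\chi\sum_\ell\chi_\ell\,(B_{n,\ell}-I).$$
On a triangle only its own sides contribute, so $B_n$ sends its normal to the corresponding normal of $D_n$. Let $A_n=B_n$ for the fourth kind and $A_n=B_n^{-\mathsf T}$ for the third kind. Then
$$|A_n-I|+\varrho|\nabla A_n|\to0\ \text{ uniformly},\qquad |A_n-A'_n|+\varrho|\nabla(A_n-A'_n)|\le C\eta_n.$$

Hardy's inequality in three dimensions gives $\|W/\varrho\|_{L^2}\le C\|W\|_{H^1}$ on $\Omega\cap B_{2R_0}$. Consequently $W\mapsto(A_nW)\circ\Psi_n^{-1}$ is an isomorphism from $\mathcal V(D)$ onto $\mathcal V(D_n)$.

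It pulls the form for $D_n$ back to $a+b_n$, where $b_n$ is a bounded form on $H^1(\Omega\cap B_{2R_0})^3$. The bounds above give $\|b_n\|\to0$ and $\|b_n-b'_n\|\le C\eta_n$. By well-posedness for $D$ and a Neumann series, the pulled-back total fields $W_n,W_n'$ are locally bounded in $H^1$ and satisfy
$$\|W_n-W'_n\|_{H^1(\Omega\cap B_\rho)}\le C_\rho\,\eta_n\qquad\text{for every }\rho.\tag{10}$$

**Step 3: conclusion.** Let $B$ be a sufficiently small flat ball centred in the interior of $t_0$. Extend $U_n$ and $U_n'$ to $4B$ by (5). By Lemma 9, their gradients are uniformly bounded on $3B$ and on compact subsets of $\Omega$.

Together with (10) and $|\Psi_n-\Psi'_n|\le C\eta_n$, this gives $U_n-U'_n=O(\eta_n)$ in $L^2$, both on compact subsets of $\Omega$ and on $2B\cap\Omega_n$. The identity
$$U_n-U'_n=\sigma S_{n*}(U_n-U'_n)+\sigma(S_{n*}-S'_{n*})U'_n$$
extends the bound to all of $B$.

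A subsequence of $(U_n-U_n')/\eta_n$ therefore converges smoothly on compact subsets of $\Omega\cup B$ to a radiating Navier solution $w$. The far fields converge as well. By (7) and (8), $w_\tau^\infty(\theta_j)=0$ for every $j$. Analyticity and Rellich's lemma give $w_\tau=0$ on $\Omega\cup B$.

Thus the $\tau$-modes satisfy $u_n-u'_n=o(\eta_n)$ locally uniformly in $B$. By (5),
$$(S_nS'_n)_*u'_n-u'_n=\sigma S_{n*}(u'_n-u_n)-(u'_n-u_n)=o(\eta_n)$$
on $\frac12B$. This contradicts (6) and (9). ∎

For a small translation of $D$, the vertex displacement equals the Hausdorff distance, and (10) bounds the change of the far field by a multiple of it. So the Lipschitz rate cannot be improved.

## 6. Proof of Theorem 4

We propagate smallness through successive reflections, as in [R1, LPRX, LRX]. The gain comes from arranging that each reflection increases the scale by a fixed factor.

If the theorem fails, there are $D_n,D_n',\varepsilon_n$ satisfying its hypotheses with
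$$\mathbf d(D_n,D'_n)>n|\log\varepsilon_n|^{-1/n}.$$
Then $\varepsilon_n\to0$. As in Section 5, we may assume that both sequences converge to one polyhedron $D$ with $F(D)\not\equiv0$, and that all types equal $\sigma$. Put $\delta_n=d_H(D_n,D'_n)$. Then $0<\delta_n\to0$ and $\varepsilon_n\le\exp(-\delta_n^{-n})$.

Call a sequence *negligible* if it is $O(\exp(-\delta_n^{-A}))$ for every $A$.

**Step 0: propagation of smallness.** We use the standard three-ball inequality for Helmholtz solutions. There are $C$ and $\beta\in(0,1)$ such that, for all small $s$,
$$\sup_{B(y,2s)}|w|\le C\Big(\sup_{B(y,s)}|w|\Big)^{\beta}\Big(\sup_{B(y,4s)}|w|\Big)^{1-\beta}.$$
All balls below have radius at least $c\delta_n$. By Lemma 9 and interior estimates, the modes and their reflected extensions are $O(\delta_n^{-7/2})$ on them. After $O(\log(1/\delta_n))$ applications, a small error $E$ becomes at most $\delta_n^{-C}E^{\delta_n^C}$. So such chains preserve negligibility.

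Expand the radiating field $u_n-u'_n$ in spherical harmonics. Estimate degrees at most $m$ by its far field, and higher degrees by its bound on $\partial B_{2R_0}$. The standard Hankel asymptotics give
$$\|u_n-u'_n\|_{L^2(B_{5R_0}\setminus B_{4R_0})}\le\varepsilon_n(Cm)^{m+1}+C2^{-m}.$$
With $m\approx|\log\varepsilon_n|^{1/2}$ the right side is negligible. Hence $u_n-u'_n$ is negligible on every compact subset of $\Omega$.

**Step 1: an outward direction.** Exchanging the sequences if necessary, choose $z_n\in\overline{D_n'}$ with $\operatorname{dist}(z_n,D_n)=\delta_n$. We may assume that $z_n$ converges to a point of $\partial D$, which we take as the origin. Let $\Gamma_0$ be its stabilizer in the finite group $\Gamma$.

Let $\nu_i$ be the normals of the faces of $D$ containing $0$. The convex cone $\{e:e\cdot\nu_i>0\text{ for all }i\}$ is nonempty because $D$ is Lipschitz. It is $\Gamma_0$-invariant by Corollary 8. Averaging gives a unit vector $e$ in this cone that is fixed by $\Gamma_0$.

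In a small fixed ball about $0$, every normal of $D_n$ or $D_n'$ is within $o(1)$ of some $\nu_i$. Indeed, by (P2) its cell contains a nearby disc of fixed size, and any limit of such discs lies in a face of $D$ containing $0$.

Therefore, within this ball, motion in any direction sufficiently close to $e$ never leaves $\Omega_n$ or $\Omega'_n$. Moving $z_n$ a distance $o(1)$ in direction $e$, we may assume that
$$z_n\in\partial D'_n,\qquad\operatorname{dist}(z_n,D_n)=\delta_n.$$

**Step 2: persistent symmetries.** Call $g\in\Gamma_0$ *persistent* if there are motions $g_n\to g$ such that $g_{n*}u_n\mp u_n$ is negligible on compact subsets of $\Omega$. Here the sign is the one for which $g_*u=\pm u$. The persistent elements form a subgroup $\Gamma^*$. Passing to a subsequence can only enlarge it, so we may assume that no further subsequence does.

By (6), $g_n$ is unique up to a negligible error. In particular, $g_nh_n-(gh)_n$ is negligible for $g,h\in\Gamma^*$. Define affine maps
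$$\Theta_n=\frac1{|\Gamma^*|}\sum_{h\in\Gamma^*}h_nh^{-1}.$$
Then $\Theta_n\to\mathrm{id}$, and $g_n\Theta_n-\Theta_ng$ is negligible for each $g\in\Gamma^*$.

For each reflection in $\Gamma^*$, with plane $\Pi$, call $\Theta_n\Pi$ a *wall*. Each such $\Pi$ contains the line $\mathbb Re$. The preceding relation shows:

> $(*)$ If the motions $g_n$ associated with a persistent reflection are themselves reflections, their planes are negligibly close to a wall on bounded sets.

**Step 3: the first approximate mirror.** The walls are almost parallel to $e$, whereas the faces of $D_n'$ near $0$ are uniformly transversal to $e$. By (P3), $B(z_n,\delta_n/2)$ therefore contains a flat ball $B(x_n,c\delta_n)$ of $D_n'$ that misses all walls.

Let $\Lambda_n$ be the set of points of $\Omega_n$ lying on the same side of every wall as $x_n$. Put $\rho(y)=\operatorname{dist}(y,\mathbb R^3\setminus\Lambda_n)$. Then $c\delta_n\le\rho(x_n)\le\delta_n$.

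Along a subsequence, the points $\Theta_n^{-1}x_n$ lie in one fixed open cone cut out by the planes $\Pi$. Its closure contains $e$. Choose a unit vector $e_*$ in this cone, close to $e$. By Step 1 there are $r_0>0$ and $c_0\in(0,1)$ such that $B(y,\rho(y))+B(te_*,c_0t)\subset\Lambda_n$, and hence
$$\rho(y+te_*)\ge\rho(y)+c_0t,\tag{11}$$
whenever $y\in\Lambda_n$, $t>0$ and $y,\,y+te_*\in B(0,r_0)$. Similarly, $\operatorname{dist}(x_n+te_*,D'_n)\ge c_0t$.

A chain of $O(\log(1/\delta_n))$ balls along the ray $x_n+te_*$ carries the smallness of $u_n-u'_n$ into the flat ball at $x_n$. For a reflection $R$ in a plane through $y\in\Lambda_n$, write
$$E(y,R)=\sup_{B(y,\rho(y)/2)}|u_n-\sigma R_*u_n|.$$
Since $u'_n$ satisfies (5), boundedly many further three-ball steps show that $E(x_n,R)$ is negligible for the face reflection $R$ of $D_n'$ at $x_n$.

**Step 4: iteration.** Fix a small $\gamma\in(0,\frac13)$ and then a small $r_1>0$, both specified below. Given a pair $(y,R)$, put $y_t=y+te_*$ and $v=u_n-\sigma R_*u_n$. Let $t\ge0$ be the first time at which
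$$\text{(A)}\quad\rho(y_t)\ge r_1\qquad\text{or}\qquad\text{(B)}\quad\operatorname{dist}(Ry_t,D_n)=\gamma\rho(y_t).$$
For $s\le t$, the field $v$ solves the Helmholtz equation on $B(y_s,\gamma\rho(y_s))$. By (11), at most
$$C\big(1+\log(\rho(y_t)/\rho(y))\big)\tag{12}$$
three-ball steps carry its smallness to $B(y_t,\gamma\rho(y_t)/2)$. If (A) holds, we stop.

Otherwise (B) holds. Since $Ry=y$, we have $\rho(y)-t\le\gamma(\rho(y)+t)$. Therefore
$$t\ge\rho(y)/2,\qquad\rho(y_t)\le3t.$$

Use (P3) at a boundary point nearest to $Ry_t$. By the uniform Lipschitz character, a bounded chain of balls in $\Omega_n$ joins $Ry_t$ to the exterior half of a flat ball of $D_n$. All these balls have radius comparable to $\gamma\rho(y_t)$ and lie within $C_0\gamma\rho(y_t)$ of $Ry_t$, where $C_0$ is independent of $\gamma$. Choose $\gamma$ with $6C_0\gamma\le c_0$. Then their images under $R$ lie in $\Lambda_n$.

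Let $z$ be the centre of this flat ball and $S$ its reflection. Put
$$y^+=Rz,\qquad R^+=RSR.$$
Use the reflected extension of $u_n$ near $z$ in the second term of $v$. The chain then carries the smallness of $v$ to a ball about $y^+$. On that ball (5) gives
$$u_n-\sigma R^+_*u_n=v-\sigma R^+_*v.$$
So $E(y^+,R^+)$ is controlled after boundedly many further steps. Moreover, by (11) and the choice of $\gamma$,
$$\rho(y^+)\ge\rho(y)+\tfrac12c_0t\ge(1+\tfrac14c_0)\rho(y),\qquad\rho(y^+)\ge\tfrac12\rho(y_t),\qquad|y^+-y|\le2t.\tag{13}$$

Start from the pair in Step 3 and repeat. By (13), the process reaches (A) after $O(\log(1/\delta_n))$ repetitions. The counts (12) telescope to a total of $O(\log(1/\delta_n))$ steps, so all errors stay negligible.

By (11) and (13), the total displacement is at most $Cr_1$. Choose $r_1$ so small that the process stays in $B(0,r_0)$, and within a closed ball that meets no reflection plane of $\Gamma$ other than those through $0$.

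**Step 5: contradiction.** Let $(\hat y_n,R_n)$ be the last pair. The field $u_n-\sigma R_{n*}u_n$ is negligible on a ball of radius $\gamma r_1/2$. This ball and its mirror image have distance at least $\gamma r_1/2$ from $D_n$.

Along a subsequence $R_n\to R$, and $u=\sigma R_*u$ on a ball in $\Omega\cap R\Omega$. By Corollary 8, $R\in\Gamma$ and $R\Omega=\Omega$. By the choice of $r_1$, $R\in\Gamma_0$.

The three-ball inequality now makes $u_n-\sigma R_{n*}u_n$ negligible on every compact subset of $\Omega$. So $R$ is persistent along this subsequence, and hence $R\in\Gamma^*$. By $(*)$, the plane of $R_n$ is negligibly close to a wall.

But that plane contains $\hat y_n$, whose distance from every wall is at least $\rho(\hat y_n)\ge c\delta_n$. This is a contradiction. ∎
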